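\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fp}{\mathbb F_{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}

\numberwithin{equation}{section}

\begin{document}

\title[$R$-Trivial Classes and Cohomological Dimension]
{$R$-Trivial Classes, Steenrod Powers and Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a field of characteristic zero has virtual cohomological
$p$-dimension at most $p(n-1)+1$ if all its Galois cohomology classes of degree
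$n$, with arbitrary finite $p$-primary coefficients, are $R$-trivial. De Clercq
asked whether the bound is $n$. For $n\geq 2$ we exhibit such fields of dimension
$n+1$, so that our bound is optimal when $p=n=2$.
\end{abstract}

\maketitle

\section{Definitions and Conventions}
\label{sec.defs}

The principal result of this paper is theorem \ref{thm.main}. Let $F$ be a field
of characteristic zero such that every class in $H^{n}(F,V)$ is $R$-trivial (see
definition \ref{def.Rtrivial}), for every finite $p$-primary Galois module $V$.
The theorem asserts that
\[ \vcd_{p}F\leq p(n-1)+1. \]
More generally, it gives a bound for each step of the filtration of $H^{n}(F,V)$
by the length of symbols (see definition \ref{def.filtration}). As a
consequence, $R$-triviality characterizes the non-real fields of finite
cohomological $p$-dimension (see corollary \ref{cor.finite}).

The problem is due to De Clercq \cite{DC}, who works over fields which contain
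all the roots of unity of $p$-power order. He observed that all classes of
degree $n$ are $R$-trivial when $\cd_{p}F\leq n$, and he found classes of degree
$n$ which are not $R$-trivial over fields of iterated Laurent series in $n+1$
variables \cite[Thm. 1.1]{DC}. For $n=1$, he deduced from his work with Florence
\cite{DCF} that $R$-triviality is equivalent to $\cd_{p}F\leq 1$, and he left
open the corresponding equivalence for $n\geq 2$ \cite[Rmk. 1.6]{DC}. To our
knowledge, it was not known for any $n\geq 2$ that $R$-triviality in degree $n$
even forces the dimension to be finite.

Some loss in the bound is unavoidable: for every $p$ and every $n\geq 2$, there
is a field of dimension $n+1$ over which all classes of degree $n$ are
$R$-trivial (see theorem \ref{thm.example}). Hence our bound is optimal for
$p=n=2$. For the other pairs $(p,n)$ with $n\geq 2$ we do not determine the
optimal bound; we only show that it lies between $n+1$ and $p(n-1)+1$.

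The upper bound is obtained by applying Steenrod's power construction \cite{SE}
to cohomology with twisted coefficients. The lowest coefficients of the total
power vanish on $R$-trivial classes (see proposition \ref{prop.vanishing}).
On the other hand, every class with constant coefficients in the appropriate
range of degrees occurs as one of these coefficients (see proposition
\ref{prop.realization}). The proof of the second fact combines Milnor's join
construction \cite{Mi} with the standard comparison, from Smith theory, between
the equivariant cohomology of a complex and that of its singular set. The
examples are built with Merkurjev's technique of infinite towers of function
fields \cite{Me}.

Throughout, $p$ is a prime, $n\geq 1$ is an integer, and all fields have
characteristic zero. We write $\Gamma_{F}$ for the absolute Galois group of a
field $F$. A \emph{finite $p$-module} over $F$ is a finite discrete
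$\Gamma_{F}$-module of $p$-power order. We set
$\vcd_{p}F=\cd_{p}F(\sqrt{-1})$. If $p$ is odd or $F$ is not formally real, then
$\Gamma_{F}$ has no element of order $p$ by the Artin-Schreier theorem. In that
case all its open subgroups have the same cohomological $p$-dimension
\cite{Se2}, and in particular $\vcd_{p}F=\cd_{p}F$.

Let $V$ be a finite $p$-module with $p^{r}V=0$. We put
$V(-k)=\Hom(\mu_{p^{r}}^{\otimes k},V)$. Given an extension $L$ of $F$ and
$a_{1},\ldots,a_{k}\in L^{\ast}$, the \emph{symbol}
$(a_{1},\ldots,a_{k})\in H^{k}(L,\mu_{p^{r}}^{\otimes k})$ is the cup product of
the Kummer classes $(a_{i})$.

\begin{defi}[{see \cite[Def. 2.1]{DC}}]
\label{def.Rtrivial}
A class $\gamma\in H^{n}(F,V)$ is \emph{$R$-trivial} if there exist an open
subscheme $U\subseteq \mathbb A^{1}_{F}$ containing $0$ and $1$, and a class
$\beta\in H^{n}_{\textup{\'et}}(U,V)$, such that $\beta(0)=0$ and
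$\beta(1)=\gamma$.
\end{defi}

The $R$-trivial classes clearly form a subgroup of $H^{n}(F,V)$.

\begin{defi}
\label{def.filtration}
Let $1\leq k\leq n$.
\begin{enumerate}
\item We denote by $R^{k}H^{n}(F,V)$ the subgroup of $H^{n}(F,V)$ generated by
the classes
\[ \cores_{L/F}\bigl((a_{1},\ldots,a_{k})\cup \gamma'\bigr), \]
where $L/F$ is finite, $a_{i}\in L^{\ast}$ and $\gamma'\in H^{n-k}(L,V(-k))$.
\item We say that $F$ has \emph{property $R(n,k)$} if
$R^{k}H^{n}(F,V)=H^{n}(F,V)$ for every finite $p$-module $V$ over $F$.
\end{enumerate}
\end{defi}

These subgroups do not depend on $r$, and they decrease with $k$. They are
preserved by maps of modules and, by the double coset formula, by restriction
to finite extensions. The next lemma is due to De Clercq. We repeat his argument
in order to allow fields without roots of unity.

\begin{lem}[{see \cite[Thm. 5.1]{DC}}]
\label{lem.R1}
A class in $H^{n}(F,V)$ is $R$-trivial if and only if it belongs to
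$R^{1}H^{n}(F,V)$.
\end{lem}
\begin{proof}
Let $t$ be the coordinate on $\mathbb A^{1}$. The class
$\cores_{L/F}((1+t(a-1))\cup\gamma')$ is defined on a neighbourhood of $0$ and
$1$. Its values at these points are $0$ and $\cores_{L/F}((a)\cup\gamma')$.
Hence the elements of $R^{1}H^{n}(F,V)$ are $R$-trivial.

Conversely, let $\beta\in H^{n}_{\textup{\'et}}(U,V)$. For a point $s$ in
$\mathbb A^{1}_{F}\setminus U$, let $t_{s}\in F(s)$ be the image of $t$, and let
$\gamma_{s}\in H^{n-1}(F(s),V(-1))$ be the residue of $\beta$ at $s$. The class
\[ \beta-\sum_{s}\cores_{F(s)/F}\bigl((t-t_{s})\cup\gamma_{s}\bigr) \]
has no residues on $\mathbb A^{1}_{F}$. It therefore extends to
$\mathbb A^{1}_{F}$ by the Gysin sequence, and it is constant by homotopy
invariance. Thus
\[ \beta(1)-\beta(0)=\sum_{s}\cores_{F(s)/F}\bigl((1-t_{s}^{-1})\cup\gamma_{s}\bigr)
\in R^{1}H^{n}(F,V). \qedhere \]
\end{proof}

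We now recall two deep results. They are not used in the proof of theorem
\ref{thm.main}, but only for the statements in the opposite direction.

\begin{thm}[{Rost, Voevodsky; see \cite{Vo}}]
\label{thm.BK}
For every field $E$, the norm residue map
$K^{M}_{j}(E)/p^{r}\rightarrow H^{j}(E,\mu_{p^{r}}^{\otimes j})$ is an
isomorphism.
\end{thm}

\begin{thm}[{see \cite[Thm. 2.1]{MS}, and \cite{OVV} for $p=2$}]
\label{thm.kernel}
Let $E$ be a field containing $\mu_{p}$, let $m\geq 2$, and let
$\alpha\in H^{m}(E,\mu_{p}^{\otimes m})$ be a nonzero symbol. Let $E_{\alpha}$
be the function field of a $p$-generic splitting variety of $\alpha$, which
exists by \cite{SJ}. Then the kernel of
\[ H^{m}(E,\mu_{p}^{\otimes m})\rightarrow H^{m}(E_{\alpha},\mu_{p}^{\otimes m}) \]
is generated by $\alpha$.
\end{thm}

\begin{lem}
\label{lem.elementary}
Let $F$ be a field.
\begin{enumerate}
\item \label{lem.elementary.a} If $F$ has property $R(n,k)$, then so does every
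finite extension $E$ of $F$.
\item \label{lem.elementary.b} \textup{(See \cite[\S 1.1]{DC}.)} If
$\cd_{p}F\leq n$, then $F$ has property $R(n,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{lem.elementary.a}): Let $V$ be a finite $p$-module over $E$. The Shapiro
isomorphism $H^{n}(F,\Ind V)\rightarrow H^{n}(E,V)$ is the restriction to $E$
followed by a map of modules. Hence it sends $R^{k}$ into $R^{k}$.

(\ref{lem.elementary.b}): Every $V$ is a quotient of a finite sum of modules
$\Ind_{\Gamma_{L}}^{\Gamma_{F}}\mu_{p^{r}}^{\otimes n}$. The functor
$H^{n}(F,-)$ is right exact on finite $p$-modules, so we conclude by Shapiro's
lemma and theorem \ref{thm.BK}.
\end{proof}

\section{Power Operations with Twisted Coefficients}
\label{sec.power}

The purpose of this section is to attach to a class with twisted coefficients
some classes with constant coefficients, and to show that they obstruct
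$R$-triviality.

Let $\Gamma$ be a profinite group, and let $C$ be a cyclic group of order $p$.
For $i\geq 0$, we fix a generator $w_{i}$ of the one dimensional vector space
$H^{i}(C,\Fp)$. By the K\"unneth formula,
\[ H^{\ast}(\Gamma\times C,\Fp)=\bigoplus_{i\geq 0}H^{\ast}(\Gamma,\Fp)\times w_{i}. \]
We consider the ideals
\[ I_{j}(\Gamma)=\bigoplus_{i\geq j}H^{\ast}(\Gamma,\Fp)\times w_{i}. \]
They satisfy $I_{j}(\Gamma)\cdot I_{l}(\Gamma)\subseteq I_{j+l}(\Gamma)$. If
$\Gamma'$ is an open subgroup of $\Gamma$, then the corestriction from
$\Gamma'\times C$ to $\Gamma\times C$ is $H^{\ast}(C,\Fp)$-linear, so it maps
$I_{j}(\Gamma')$ into $I_{j}(\Gamma)$.

Let $K$ be a bounded complex of discrete $\Fp[\Gamma]$-modules. Then
$K^{\otimes p}$ is a complex of $\Fp[\Gamma\times C]$-modules, where $\Gamma$
acts diagonally and $C$ permutes the factors cyclically with the Koszul signs.
The functor $K\mapsto K^{\otimes p}$ preserves quasi-isomorphisms, since the
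tensor products are taken over a field. It therefore induces a non-additive
functor between the derived categories. We have $\Fp^{\otimes p}=\Fp$ and
$(V[n])^{\otimes p}=V^{\otimes p}[pn]$. No sign appears in the action of $C$ on
$V^{\otimes p}$, because a cycle of odd length is an even permutation, while
$-1=1$ if $p=2$.

\begin{defi}
\label{def.power}
Let $V$ be a finite discrete $\Fp[\Gamma]$-module, and let
$\gamma\in H^{n}(\Gamma,V)$, regarded as a map $\Fp\rightarrow V[n]$ in the
derived category.
\begin{enumerate}
\item The \emph{total power} of $\gamma$ is
\[ P(\gamma)=\gamma^{\otimes p}\in H^{pn}(\Gamma\times C,V^{\otimes p}). \]
\item A \emph{cyclic form} on $V$ is a $\Gamma\times C$-invariant linear map
$f:V^{\otimes p}\rightarrow\Fp$. Given such a form, we put
\[ D_{f}(\gamma)=f_{\ast}P(\gamma)\in H^{pn}(\Gamma\times C,\Fp). \]
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem.power}
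The total power has the following properties.
\begin{enumerate}
\item \label{lem.power.a} It is natural with respect to maps of modules and
continuous homomorphisms of profinite groups.
\item \label{lem.power.b} If $x\in H^{i}(\Gamma,\Fp)$, then
$P(x\cup\gamma)=\pm P(x)\cup P(\gamma)$.
\item \label{lem.power.c} If $x\in H^{1}(\Gamma,\Fp)$ lifts to
$H^{1}(\Gamma,\mathbb Z/p^{2})$, then $P(x)\in I_{p-1}(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (\ref{lem.power.a}) is clear from the definition. Part (\ref{lem.power.b})
follows from the natural $\Gamma\times C$-equivariant isomorphism
$(K\otimes K')^{\otimes p}\cong K^{\otimes p}\otimes K'^{\otimes p}$.

For $V=\Fp$, the operation $P$ is the one which defines the Steenrod operations
\cite[Ch. VII]{SE}. On a class of degree one it is given by
\[ P(x)=c\,(x\times w_{p-1})+c'\,(\mathrm{Bock}(x)\times w_{p-2}), \]
where $c,c'\in\Fp$ are constants and $\mathrm{Bock}$ is the Bockstein
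homomorphism. The hypothesis in (\ref{lem.power.c}) says that
$\mathrm{Bock}(x)=0$.
\end{proof}

\begin{lem}
\label{lem.transfer}
Let $H$ be an open subgroup of $\Gamma\times C$ with $H\cap(1\times C)=1$. Then
the corestriction $H^{\ast}(H,\Fp)\rightarrow H^{\ast}(\Gamma\times C,\Fp)$ is
zero.
\end{lem}
\begin{proof}
The projection to $\Gamma$ maps $H$ isomorphically onto an open subgroup
$\Gamma'$. Hence $H$ has index $p$ in $\Gamma'\times C$, and it is a retract of
this group. Thus the restriction from $\Gamma'\times C$ to $H$ is surjective on
cohomology with coefficients in $\Fp$. Since $\cores\circ\res=p=0$, the
corestriction from $H$ to $\Gamma'\times C$ is already zero.
\end{proof}

The following proposition is the analogue, for twisted coefficients, of the
classical fact that Steenrod operations commute with transfers.

\begin{prop}
\label{prop.cores}
Let $f$ be a cyclic form on $V$, let $\Gamma_{1},\ldots,\Gamma_{l}$ be open
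subgroups of $\Gamma$, and let $y_{j}\in H^{n}(\Gamma_{j},V)$. Then
\[ D_{f}\Bigl(\sum_{j}\cores_{\Gamma_{j}}^{\Gamma}\,y_{j}\Bigr)
=\sum_{j}\cores_{\Gamma_{j}\times C}^{\Gamma\times C}\,D_{f}(y_{j}). \]
\end{prop}
\begin{proof}
We will use Shapiro's lemma in the following form. Let $\Pi$ be a profinite
group acting on a finite set $\Omega$, and let $M$ be a discrete $\Pi$-module.
For $z\in H^{\ast}(\Pi,\Maps(\Omega,M))$ and $s\in\Omega$, let
$z_{s}\in H^{\ast}(\Pi_{s},M)$ be obtained by restricting to the stabilizer of
$s$ and evaluating at $s$. When $s$ runs through a set of representatives of the
orbits, the classes $z_{s}$ may be prescribed arbitrarily. Moreover, the map
$\sigma:\Maps(\Omega,M)\rightarrow M$ which adds up all the values satisfies
\begin{equation}
\label{eq.shapiro}
\sigma_{\ast}z=\sum_{s}\cores_{\Pi_{s}}^{\Pi}\,z_{s}.
\end{equation}

Let $\Omega$ be the disjoint union of the sets $\Gamma/\Gamma_{j}$, with base
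points $s_{j}$. Choose $y\in H^{n}(\Gamma,\Maps(\Omega,V))$ with
$y_{s_{j}}=y_{j}$. We have to compute $D_{f}(\sigma_{\ast}y)$. Under the
identification
\[ \Maps(\Omega,V)^{\otimes p}=\Maps(\Omega^{p},V^{\otimes p}), \]
the map $\sigma^{\otimes p}$ is the sum over $\Omega^{p}$. Applying $f$ to the
values of the maps, we obtain from $P(y)$ a class
\[ z\in H^{pn}(\Gamma\times C,\Maps(\Omega^{p},\Fp)), \]
and $D_{f}(\sigma_{\ast}y)=\sigma_{\ast}z$ by naturality.

Now we apply \eqref{eq.shapiro} to the action of $\Gamma\times C$ on
$\Omega^{p}$. Since $p$ is prime, the stabilizer of a non-constant $p$-tuple
meets $1\times C$ trivially. By lemma \ref{lem.transfer}, the orbits of such
tuples do not contribute. The remaining orbits are those of the tuples
$(s_{j},\ldots,s_{j})$. The stabilizer of such a tuple is $\Gamma_{j}\times C$,
and the corresponding component of $z$ is $D_{f}(y_{j})$ by lemma
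\ref{lem.power}(\ref{lem.power.a}).
\end{proof}

\begin{prop}
\label{prop.vanishing}
Let $F$ be a field containing $\mu_{p^{2}}$, let $V$ be a finite $p$-module over
$F$ with $pV=0$, and let $f$ be a cyclic form on $V$. Then
\[ D_{f}\bigl(R^{k}H^{n}(F,V)\bigr)\subseteq I_{k(p-1)}(\Gamma_{F}). \]
\end{prop}
\begin{proof}
We fix a primitive root of unity of order $p^{2}$, and use it to identify
$\mu_{p}$ with $\Fp$ and $V(-k)$ with $V$. Corestrictions preserve the ideals
$I_{j}$. Hence, by proposition \ref{prop.cores}, it is enough to show that
$D_{f}(y)\in I_{k(p-1)}(\Gamma_{L})$ when $L/F$ is finite and
$y=(a_{1},\ldots,a_{k})\cup\gamma'\in H^{n}(L,V)$. By lemma
\ref{lem.power}(\ref{lem.power.b}),
\[ D_{f}(y)=\pm P((a_{1}))\cup\cdots\cup P((a_{k}))\cup D_{f}(\gamma'). \]
Each Kummer class $(a_{i})$ lifts to
$H^{1}(L,\mu_{p^{2}})=H^{1}(L,\mathbb Z/p^{2})$. Therefore each of the first $k$
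factors lies in $I_{p-1}(\Gamma_{L})$, by lemma
\ref{lem.power}(\ref{lem.power.c}).
\end{proof}

\section{A Bound for the Cohomological Dimension}
\label{sec.bound}

Here we prove the main theorem. The essential step is proposition
\ref{prop.realization}, which shows that the operations $D_{f}$ take prescribed
values when we are free to choose the coefficients.

\begin{lem}
\label{lem.quotient}
Let $\Gamma$ be a profinite group with no element of order $p$, and let $U_{0}$
be an open normal subgroup. Then there is an open normal subgroup
$U\subseteq U_{0}$ of $\Gamma$ such that every $g\in\Gamma/U$ with $g^{p}=1$ has
trivial image in $\Gamma/U_{0}$.
\end{lem}
\begin{proof}
As $U$ varies, the sets $\{g\in\Gamma\setminus U_{0}\mid g^{p}\in U\}$ form a
filtered family of closed subsets of $\Gamma$. Their intersection is empty by
hypothesis. By compactness, one of them is empty.
\end{proof}

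\begin{prop}
\label{prop.realization}
Let $\Gamma$ be a profinite group with no element of order $p$. Let
$1\leq n\leq m\leq pn$, and let $\theta\in H^{m}(\Gamma,\Fp)$. Then there exist
a finite discrete $\Fp[\Gamma]$-module $V$, a class $\gamma\in H^{n}(\Gamma,V)$
and a cyclic form $f$ on $V$ such that
\[ D_{f}(\gamma)=\theta\times w_{pn-m}. \]
\end{prop}
\begin{proof}
The class $\theta$ is inflated from a class $\theta_{0}$ on a finite quotient
$G_{0}=\Gamma/U_{0}$. Let $G=\Gamma/U$, with $U$ as in lemma \ref{lem.quotient},
and let $\theta_{G}\in H^{m}(G,\Fp)$ be the inflation of $\theta_{0}$. By
naturality, it suffices to find $V$, $\gamma$ and $f$ for the group $G$ and the
class $\theta_{G}$.

Let $S=G\ast\cdots\ast G$ be the join of $n$ copies of the discrete set $G$. It
is a finite simplicial complex of dimension $n-1$ on which $G$ acts freely, and
its reduced homology is concentrated in degree $n-1$. Let $Q$ be its augmented
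complex of oriented simplicial chains with coefficients in $\Fp$, where a
simplex with $i$ vertices is placed in homological degree $i$. Thus
$Q_{0}=\Fp$ is spanned by the empty simplex. We put
\[ V=H_{n}(Q)=\widetilde H_{n-1}(S;\Fp). \]
The inclusion $V[n]\rightarrow Q$ is a quasi-isomorphism. We define
$\gamma\in H^{n}(G,V)$ to be the class of the inclusion
$\Fp=Q_{0}\rightarrow Q$.

Let $Z=S\ast\cdots\ast S$ be the join of $p$ copies of $S$. It has dimension
$pn-1$, and $G\times C$ acts on it, with $G$ acting diagonally and $C$ permuting
the factors. The augmented chain complex of $Z$, graded as above, is
equivariantly isomorphic to $Q^{\otimes p}$. Hence we have an exact sequence of
complexes of $\Fp[G\times C]$-modules
\[ 0\rightarrow\Fp\rightarrow Q^{\otimes p}\rightarrow C_{\ast}(Z;\Fp)[1]\rightarrow 0. \]
Its middle term is quasi-isomorphic to $V^{\otimes p}[pn]$, and its first map
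represents $P(\gamma)$. Taking maps to $\Fp[pn]$ in the derived category, we
obtain an exact sequence
\[ \Hom_{G\times C}(V^{\otimes p},\Fp)\xrightarrow{\,f\mapsto D_{f}(\gamma)\,}
H^{pn}(G\times C,\Fp)\longrightarrow H^{pn}_{G\times C}(Z;\Fp). \]
The last group is the Borel equivariant cohomology of $Z$, and the last map is,
up to sign, the pullback along the map from $Z$ to a point. It remains to show
that $\theta_{G}\times w_{pn-m}$ vanishes in $H^{pn}_{G\times C}(Z;\Fp)$.

Let $\Sigma\subseteq Z$ be the set of points with nontrivial stabilizer in
$G\times C$. It is an invariant subcomplex of the barycentric subdivision of
$Z$. Since the action is free outside of $\Sigma$ and $\dim Z=pn-1$, we have
\[ H^{pn}_{G\times C}(Z,\Sigma;\Fp)
=H^{pn}\bigl(Z/(G\times C),\Sigma/(G\times C);\Fp\bigr)=0. \]
Thus the restriction
$H^{pn}_{G\times C}(Z;\Fp)\rightarrow H^{pn}_{G\times C}(\Sigma;\Fp)$ is
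injective. It is therefore enough to show that $\theta_{G}$ itself vanishes in
$H^{m}_{G\times C}(\Sigma;\Fp)$.

Let $c$ be the generator of $C$ which shifts the factors by one place. As $G$
acts freely on $Z$, every stabilizer maps injectively to $C$. Hence the
stabilizer of a point of $\Sigma$ is generated by an element $(g,c)$ with
$g^{p}=1$. The points fixed by such an element are those of the form
\[ \tfrac{1}{p}x\oplus\tfrac{1}{p}gx\oplus\cdots\oplus\tfrac{1}{p}g^{p-1}x,
\qquad x\in S. \]
So $\Sigma$ is a finite union of copies of $S$, and $\dim\Sigma=n-1$.

Finally, let $N$ be the kernel of $G\times C\rightarrow G\rightarrow G_{0}$. By
the choice of $G$, all the stabilizers are contained in $N$. It follows that
$G_{0}$ acts freely on $\Sigma/N$. Hence the pullback
$H^{m}(G_{0},\Fp)\rightarrow H^{m}_{G\times C}(\Sigma;\Fp)$ factors through
\[ H^{m}_{G_{0}}(\Sigma/N;\Fp)=H^{m}\bigl(\Sigma/(G\times C);\Fp\bigr), \]
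and this group is zero because $m\geq n>\dim\Sigma$.
\end{proof}

\begin{thm}
\label{thm.classes}
Let $F$ be a field containing $\mu_{p^{2}}$, let $1\leq k\leq n$, and let
$\theta\in H^{m}(F,\Fp)$, where
\[ n+(p-1)(n-k)<m\leq pn. \]
Then there exist a finite $p$-module $V$ with $pV=0$ and a class
$\gamma\in H^{n}(F,V)$ with the following property: for every field extension
$E/F$ such that $\theta_{E}\neq 0$, we have
\[ \gamma_{E}\notin R^{k}H^{n}(E,V). \]
\end{thm}
\begin{proof}
The field $F$ is not formally real, so $\Gamma_{F}$ is torsion free. Let $V$,
$\gamma$ and $f$ be given by proposition \ref{prop.realization}. By naturality,
$D_{f}(\gamma_{E})=\theta_{E}\times w_{pn-m}$. The lower bound on $m$ means
exactly that $pn-m<k(p-1)$. Hence, if $\theta_{E}\neq 0$, then
$D_{f}(\gamma_{E})$ does not belong to $I_{k(p-1)}(\Gamma_{E})$. We conclude by
proposition \ref{prop.vanishing}.
\end{proof}

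\begin{thm}
\label{thm.main}
Let $F$ be a field of characteristic zero with property $R(n,k)$, where
$1\leq k\leq n$. Then
\[ \vcd_{p}F\leq n+(p-1)(n-k). \]
In particular, if all the classes in $H^{n}(F,V)$ are $R$-trivial for every
finite $p$-module $V$, then
\[ \vcd_{p}F\leq p(n-1)+1. \]
\end{thm}
\begin{proof}
Put $m=n+(p-1)(n-k)+1$. We have $m\leq pn$, since $k\geq 1$. Let $E$ be a finite
extension of $F(\mu_{p^{2}})$. By lemma
\ref{lem.elementary}(\ref{lem.elementary.a}), $E$ has property $R(n,k)$. Hence
theorem \ref{thm.classes}, applied to $E$, shows that $H^{m}(E,\Fp)=0$.

Passing to the limit over $E$, we see that $H^{m}(-,\Fp)$ vanishes on a Sylow
pro-$p$ subgroup of $\Gamma_{F(\mu_{p^{2}})}$. By \cite[Ch. I, \S\S 3.3, 4.1]{Se1}
this gives $\cd_{p}F(\mu_{p^{2}})\leq m-1$. The first assertion follows, because
$\cd_{p}F(\mu_{p^{2}})=\vcd_{p}F$. By lemma \ref{lem.R1}, the second assertion
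is the case $k=1$ of the first.
\end{proof}

\begin{cor}
\label{cor.finite}
Assume that $p$ is odd or that $F$ is not formally real. Then $\cd_{p}F$ is
finite if and only if there is an integer $n\geq 1$ such that all the classes in
$H^{n}(F,V)$ are $R$-trivial, for every finite $p$-module $V$.
\end{cor}
\begin{proof}
Combine theorem \ref{thm.main} with lemmas \ref{lem.R1} and
\ref{lem.elementary}(\ref{lem.elementary.b}).
\end{proof}

For $n=1$, theorem \ref{thm.main} recovers the equivalence recorded in
\cite[Rmk. 1.6]{DC}, and it removes the hypothesis on roots of unity for fields
which are not formally real. In terms of tori, this case reads as follows.

\begin{cor}
\label{cor.tori}
Assume that $F$ is not formally real. Then $\cd\,F\leq 1$ if and only if
$T(F)/R$ is trivial for every $F$-torus $T$.
\end{cor}
\begin{proof}
By \cite{CTS}, the group $T(F)/R$ is isomorphic to $H^{1}(F,T')$ for some torus
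$T'$, and this group is zero if $\cd\,F\leq 1$.

Conversely, let $V$ be a finite $p$-module. Embed $V$ in a quasi-trivial torus
$T_{0}$, and let $T=T_{0}/V$. The map $T(F)\rightarrow H^{1}(F,V)$ is surjective
since $H^{1}(F,T_{0})=0$. It is given by pulling back the $V$-torsor
$T_{0}\rightarrow T$, so it sends the points which are $R$-equivalent to $1$ to
$R$-trivial classes. Thus, if $T(F)/R$ is always trivial, theorem
\ref{thm.main} gives $\cd_{p}F\leq 1$ for every $p$.
\end{proof}

\section{Some Extremal Fields}
\label{sec.examples}

In this last section we examine how close theorem \ref{thm.main} is to being
optimal. We fix $n\geq 2$, put $m=n+1$, and construct a field of dimension $m$
with property $R(n,n-1)$. The field will satisfy a part of Poincar\'e duality in
dimension $m$.

From now on all the fields contain $\overline{\mathbb Q}$. We fix a generator of
$\mathbb Z_{p}(1)$ and omit the Tate twists. Thus the symbols over a field $E$
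act on the cohomology of every $p$-primary Galois module over $E$. We write
$\Lambda=\mathbb Q_{p}/\mathbb Z_{p}$ and $V^{\vee}=\Hom(V,\Lambda)$. By theorem
\ref{thm.BK}, the groups $H^{j}(E,\Lambda)=K_{j}^{M}(E)\otimes\Lambda$ are
divisible. Hence we may identify $H^{j}(E,\Fp)$ with the $p$-torsion subgroup of
$H^{j}(E,\Lambda)$. We will use several times that the connecting homomorphisms
of two dual short exact sequences are adjoint, up to sign, with respect to the
cup product (see \cite[Ch. I, \S 4]{NSW}).

\begin{lem}
\label{lem.brauer}
Let $V$ be a finite $p$-module over a field $E$, and let
$\xi\in H^{1}(E,V^{\vee})$ be nonzero. Then there exist a finitely generated
extension $E'/E$ and a class $\eta\in H^{1}(E',V)$ such that
$H^{\ast}(E,\Fp)\rightarrow H^{\ast}(E',\Fp)$ is injective and
$\xi\cup\eta\in H^{2}(E',\Lambda)$ has order $p$.
\end{lem}
\begin{proof}
This is the usual computation of the Brauer group of a torus. Choose an exact
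sequence $0\rightarrow V\rightarrow T_{0}\rightarrow T\rightarrow 0$, where
$T_{0}$ is a quasi-trivial torus. Let $E'=E(T)$, and let
$\eta\in H^{1}_{\textup{\'et}}(T,V)$ be the class of the torsor
$T_{0}\rightarrow T$. The injectivity follows by specialization, since $T$ is
smooth and has a rational point.

Consider the sequence of character groups
$0\rightarrow\widehat T\rightarrow\widehat T_{0}\rightarrow V^{\vee}\rightarrow 0$.
As $H^{1}(E,\widehat T_{0})=0$, the class $\partial\xi\in H^{2}(E,\widehat T)$
is nonzero. The class $\eta$ is the boundary of the identity section of $T$.
Hence, by adjunction, the image of $\xi\cup\eta$ in $\mathrm{Br}(T)$ agrees up
to sign with the image of $\partial\xi$ under
\[ H^{2}(E,\widehat T)\rightarrow H^{2}(E,\overline E[T]^{\ast})\rightarrow\mathrm{Br}(T). \]
The first map is injective because
$\overline E[T]^{\ast}=\overline E^{\ast}\oplus\widehat T$. The second is
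injective by the Hochschild-Serre spectral sequence, because
$\mathrm{Pic}(T_{\overline E})=0$. Since $\mathrm{Br}(T)$ injects into
$\mathrm{Br}(E')$, we find that $\xi\cup\eta\neq 0$ over $E'$. Replacing $\eta$
by $p^{i}\eta$ for a suitable $i$, we arrange that this class has order $p$.
\end{proof}

\begin{lem}
\label{lem.divide}
Let $m\geq 3$, let $\theta=(a_{1},\ldots,a_{m})\in H^{m}(E,\Fp)$ be a nonzero
symbol, and let $b\in H^{2}(E,\Fp)$ be nonzero. Then there exist a finitely
generated extension $E'/E$ and a symbol $x$ of length $m-2$ over $E'$ such that
\[ b_{E'}\cup x=\theta_{E'}\neq 0. \]
\end{lem}
\begin{proof}
By theorem \ref{thm.BK}, we can write $b=b_{1}+\cdots+b_{s}$, where the $b_{j}$
are linearly independent symbols. Let $b_{1}=(u,v)$. Let
$E_{1}=E(y_{1},\ldots,y_{m})$ be a purely transcendental extension, and put
$x=(y_{3},\ldots,y_{m})$. We consider the following symbols in
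$H^{m}(E_{1},\Fp)$:
\begin{align*}
\theta_{i}&=(y_{1},\ldots,y_{i},a_{i+1},\ldots,a_{m})\qquad(0\leq i\leq m),\\
\theta_{m+1}&=(u,y_{2},y_{3},\ldots,y_{m}),\\
\theta_{m+2}&=(u,v,y_{3},\ldots,y_{m})=b_{1}\cup x.
\end{align*}

We claim that $\theta_{0},\ldots,\theta_{m+2}$ and
$b_{2}\cup x,\ldots,b_{s}\cup x$ are linearly independent. Indeed, the
cohomology of $E((y_{1}))\cdots((y_{m}))$ is a free $H^{\ast}(E,\Fp)$-module on
the products $y_{J}=\prod_{j\in J}(y_{j})$, where $J\subseteq\{1,\ldots,m\}$.
For $i\leq m$, the class $\theta_{i}$ is a nonzero multiple of
$y_{\{1,\ldots,i\}}$. The class $\theta_{m+1}$ is a nonzero multiple of
$y_{\{2,\ldots,m\}}$. The classes $b_{j}\cup x$ are linearly independent
multiples of $y_{\{3,\ldots,m\}}$. These index sets are pairwise distinct because
$m\geq 3$, and the claim follows.

Let $\alpha_{1},\ldots,\alpha_{l}$ be the list formed by the differences
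$\theta_{i+1}-\theta_{i}$ for $0\leq i\leq m+1$ and the classes $b_{j}\cup x$
for $j\geq 2$. Two consecutive symbols $\theta_{i}$, $\theta_{i+1}$ differ in a
single entry, so every $\alpha_{j}$ is a symbol. By the claim,
$\theta,\alpha_{1},\ldots,\alpha_{l}$ are linearly independent over $E_{1}$.
Define $E_{j+1}=(E_{j})_{\alpha_{j}}$ for $1\leq j\leq l$. By theorem
\ref{thm.kernel} and induction, the classes $\alpha_{1},\ldots,\alpha_{j}$ vanish
over $E_{j+1}$, while $\theta,\alpha_{j+1},\ldots,\alpha_{l}$ remain linearly
independent. Thus, over $E'=E_{l+1}$, we have
$b\cup x=\theta_{m+2}=\theta_{0}=\theta\neq 0$.
\end{proof}

\begin{prop}
\label{prop.field}
Let $m\geq 3$. There exist a field $F\supseteq\overline{\mathbb Q}$ and a nonzero
symbol $\theta\in H^{m}(F,\Fp)$ such that:
\begin{enumerate}
\item \label{prop.field.a} $\Gamma_{F}$ is a pro-$p$ group, $H^{m}(F,\Fp)$ is
generated by $\theta$, and $\cd_{p}F=m$.
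\item \label{prop.field.b} For every finite $p$-module $V$ and every nonzero
$\xi\in H^{1}(F,V^{\vee})$, there exist $\eta\in H^{1}(F,V)$ and a symbol $x$ of
length $m-2$ with $\xi\cup\eta\cup x=\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with the rational function field
$F_{0}=\overline{\mathbb Q}(a_{1},\ldots,a_{m})$ and the symbol
$\theta=(a_{1},\ldots,a_{m})$. Let $E$ be a countable extension of $F_{0}$ with
$\theta_{E}\neq 0$. Each of the following requirements can be met over a
finitely generated extension of $E$ in which $\theta$ is still nonzero.
\begin{itemize}
\item[(a)] A given symbol $\alpha\in H^{m}(E,\Fp)$ becomes a multiple of
$\theta$. If it is not one already, we pass to $E_{\alpha}$ and use theorem
\ref{thm.kernel}.
\item[(b)] A given class $\xi\in H^{1}(E,V^{\vee})$ either is zero, or satisfies
$\xi\cup\eta\cup x=\theta$ for some $\eta$ and $x$ as in (\ref{prop.field.b}).
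If $\xi\neq 0$, we apply lemma \ref{lem.brauer}, and then lemma
\ref{lem.divide} with $b=\xi\cup\eta$.
\end{itemize}
Once a requirement is met, it continues to hold over all larger fields.

Suppose that we have constructed a countable field $F_{i}$ in which $\theta$ is
nonzero. There are only countably many requirements of types (a) and (b) over
$F_{i}$. We meet them one after the other, and take the union $F_{i}'$ of the
resulting tower. We then let $F_{i+1}$ be the fixed field of a Sylow pro-$p$
subgroup of $\Gamma_{F_{i}'}$. Finally, we put $F=\bigcup_{i}F_{i}$.

Galois cohomology commutes with increasing unions of fields, and restriction
along extensions of degree prime to $p$ is injective. Hence $\theta_{F}\neq 0$.
Every finite extension of $F$, every finite $p$-module over $F$ and every
cohomology class is defined over some $F_{i}$. It follows that $\Gamma_{F}$ is a
pro-$p$ group, that (\ref{prop.field.b}) holds, and, by theorem \ref{thm.BK},
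that $\theta$ generates $H^{m}(F,\Fp)$.

By theorem \ref{thm.BK} again, $H^{m+1}(F,\Fp)$ is generated by the classes
\[ \theta\cup(a)=(a_{1})\cup(a_{2},\ldots,a_{m},a),\qquad a\in F^{\ast}. \]
Each of them is a multiple of $(a_{1})\cup\theta$, which is zero since
$(a_{1},a_{1})=(a_{1},-1)=0$. As $\Gamma_{F}$ is a pro-$p$ group, we conclude
that $\cd_{p}F=m$.
\end{proof}

Let $F$ be as in proposition \ref{prop.field}. The $p$-primary group
$H^{m}(F,\Lambda)$ has a $p$-torsion subgroup of order $p$, so we may fix an
embedding $H^{m}(F,\Lambda)\subseteq\Lambda$. The cup product then gives
pairings
\[ \langle-,-\rangle:H^{i}(F,V^{\vee})\times H^{m-i}(F,V)\rightarrow\Lambda. \]

\begin{lem}
\label{lem.duality}
For every finite $p$-module $V$ over this field $F$, the induced map
\[ H^{m}(F,V)\rightarrow H^{0}(F,V^{\vee})^{\vee} \]
is injective.
\end{lem}
\begin{proof}
We argue by induction on the order of $V$. Let $V\neq 0$. Since $\Gamma_{F}$ is
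a pro-$p$ group, there is an exact sequence
\[ 0\rightarrow\Fp\xrightarrow{\ \iota\ }V\rightarrow V''\rightarrow 0. \]
Let $z\in H^{m}(F,V)$ be in the kernel. By the induction hypothesis its image in
$H^{m}(F,V'')$ is zero, so $z=\iota_{\ast}(\lambda\theta)$ with $\lambda\in\Fp$.
Let $\epsilon\in H^{0}(F,\Fp^{\vee})$ be the standard inclusion of $\Fp$ in
$\Lambda$, and let $\xi=\partial\epsilon\in H^{1}(F,V''^{\vee})$.

If $\xi=0$, then $\epsilon$ extends to an element $\varphi\in H^{0}(F,V^{\vee})$.
In this case $\lambda\theta=\langle\varphi,z\rangle=0$, and $z=0$.

If $\xi\neq 0$, then proposition \ref{prop.field}(\ref{prop.field.b}) provides
$\gamma\in H^{m-1}(F,V'')$ with $\xi\cup\gamma=\theta$. By adjunction,
$\partial\gamma=\pm\theta$ in $H^{m}(F,\Fp)$. Hence $\iota_{\ast}\theta=0$, and
again $z=0$.
\end{proof}

\begin{thm}
\label{thm.example}
For every prime $p$ and every $n\geq 2$, there is a field
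$F\supseteq\overline{\mathbb Q}$ with $\cd_{p}F=n+1$ which has property
$R(n,n-1)$. In particular, all the classes in $H^{n}(F,V)$ are $R$-trivial, for
every finite $p$-module $V$.
\end{thm}
\begin{proof}
Let $F$ be the field of proposition \ref{prop.field}, with $m=n+1$. Let $V$ be a
finite $p$-module, and write $R=R^{n-1}H^{n}(F,V)$. Choose an exact sequence
\[ 0\rightarrow V'\rightarrow W\rightarrow V\rightarrow 0, \]
where $W$ is a finite sum of modules
$\Ind_{\Gamma_{L}}^{\Gamma_{F}}\mathbb Z/p^{r}$. The kernel of
$\partial:H^{n}(F,V)\rightarrow H^{m}(F,V')$ is the image of $H^{n}(F,W)$. By
Shapiro's lemma and theorem \ref{thm.BK}, this kernel is contained in $R$.

Suppose that $R\neq H^{n}(F,V)$. Then $\partial R$ is a proper subgroup of
$\partial H^{n}(F,V)$. By lemma \ref{lem.duality}, both are subgroups of the
dual of the finite group $H^{0}(F,V'^{\vee})$. Hence there is
$\varphi\in H^{0}(F,V'^{\vee})$ which is orthogonal to $\partial R$ but not to
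$\partial H^{n}(F,V)$. Let $\xi=\partial\varphi\in H^{1}(F,V^{\vee})$. For every
$\gamma\in H^{n}(F,V)$ we have
\[ \langle\xi,\gamma\rangle=\pm\langle\varphi,\partial\gamma\rangle. \]
Thus $\xi$ is nonzero and orthogonal to $R$. But proposition
\ref{prop.field}(\ref{prop.field.b}) gives a class $\eta\cup x$ which is not
orthogonal to $\xi$, and this class belongs to $R$ because $x$ is a symbol of
length $m-2=n-1$. This contradiction shows that $F$ has property $R(n,n-1)$. The
last assertion follows from lemma \ref{lem.R1}, since $n-1\geq 1$.
\end{proof}

\begin{cor}
\label{cor.sharp}
Let $c_{p}(n,k)$ be the supremum of $\vcd_{p}F$ over all the fields $F$ of
characteristic zero with property $R(n,k)$. Then $c_{p}(n,n)=n$, and
\[ n+1\leq c_{p}(n,k)\leq n+(p-1)(n-k)\qquad\text{for }1\leq k<n. \]
In particular, $c_{2}(n,n-1)=n+1$ for every $n\geq 2$.
\end{cor}
\begin{proof}
The upper bounds are given by theorem \ref{thm.main}. The lower bound for $k=n$
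follows from lemma \ref{lem.elementary}(\ref{lem.elementary.b}), applied to
$\mathbb C(t_{1},\ldots,t_{n})$. The lower bound for $k<n$ follows from theorem
\ref{thm.example}.
\end{proof}

\begin{rmk}
\label{rmk.open}
For $p=n=2$ the answer is complete: $R$-triviality of all the classes of degree
two forces $\vcd_{2}F\leq 3$, and the value $3$ occurs. For $k<n$, the two
bounds in corollary \ref{cor.sharp} coincide only when $p=2$ and $k=n-1$. We do
not know the value of $c_{p}(n,k)$ in the remaining cases.
\end{rmk}

\end{document}
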